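\documentclass[11pt,leqno]{article}

\usepackage{amsfonts,latexsym,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{application}[theorem]{Application}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}

\usepackage{hyperref}

\begin{document}
\small

\title{\bf Blaschke--Santal\'{o} inequality for compound bodies and the constants in Mahler's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize Let $K^{(p)}={\rm conv}\{x_1\wedge\cdots\wedge x_p:x_i\in K\}$ be the $p$-th compound of a symmetric convex body $K$ in $\R^n$, and let $N=\binom np$ and $P=\binom{n-1}{p-1}$. Mahler showed in 1955 that $\mu_p(K)=|K^{(p)}|/|K|^P$ is bounded above and below by positive constants depending only on $n$ and $p$. We determine the logarithmic order of the best constants by proving that
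$$2^{-N}\mu_p(B_2^n)\ls\mu_p(K)\ls\big(Cp^{5/2}\sqrt{\log n}\big)^N\mu_p(B_1^n).$$
For $p\gr 2$ we also show that ellipsoids are strict local minimizers of $\mu_p$. The corresponding maximum problem for the polar body is solved exactly: $|K|^P|(K^{(p)})^{\circ}|$ is maximal if and only if $K$ is an ellipsoid. The case $p=1$ is the Blaschke--Santal\'{o} inequality.
\end{abstract}

\section{Introduction}

This article concerns the best constants in Mahler's theorem on the volume of compound convex bodies. Let $1\ls p\ls n-1$ and set
$$N=\binom np,\qquad P=\binom{n-1}{p-1}=\frac{pN}{n}.$$
We equip the $N$-dimensional space $\Lambda^p\R^n$ with the Euclidean structure in which the vectors $e_{i_1}\wedge\cdots\wedge e_{i_p}$, $i_1<\cdots<i_p$, are orthonormal. The $p$-th compound of an origin-symmetric convex body $K$ in $\R^n$ is the symmetric convex body
$$K^{(p)}={\rm conv}\{x_1\wedge\cdots\wedge x_p:x_1,\ldots,x_p\in K\}\subset\Lambda^p\R^n.$$
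Its polar $(K^{(p)})^{\circ}$ is the unit ball of the comass norm that $K$ induces on $p$-forms. Volume in the appropriate dimension is denoted by $|\cdot|$, the unit ball of $\ell_q^n$ by $B_q^n$, and $\omega_n=|B_2^n|$. Since $\det(\Lambda^pT)=(\det T)^P$, the quantities
$$\mu_p(K)=\frac{|K^{(p)}|}{|K|^P}\qquad\hbox{and}\qquad \nu_p(K)=|K|^P\,|(K^{(p)})^{\circ}|$$
are invariant under $GL(n)$. Compound bodies were introduced in \cite{Mahler}, where the following theorem is proved.

\begin{theorem}[Mahler]\label{th:mahler}There exist $c_1(n,p),c_2(n,p)>0$ such that every symmetric convex body $K$ in $\R^n$ satisfies
$$c_1(n,p)\ls\mu_p(K)\ls c_2(n,p).$$
\end{theorem}

Mahler deduced from this his theorem on the successive minima of compounds, which is an essential ingredient in Schmidt's proof of the Subspace Theorem; see Evertse's survey \cite{Evertse}. From now on $c_1(n,p)$ and $c_2(n,p)$ denote the best constants.

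Mahler's proof uses John's theorem, and it places $\mu_p(K)/\mu_p(B_2^n)$ between $n^{-pN/2}$ and $n^{pN/2}$. If John's theorem is replaced by the volume ratio inequalities of Ball \cite{Ball} and Barthe \cite{Barthe}, one gets
\begin{equation}\label{eq:old}\Big(\frac{\omega_n}{2^n}\Big)^{P}\mu_p(B_2^n)\ls\mu_p(K)\ls\Big(\frac{\omega_n}{|B_1^n|}\Big)^{P}\mu_p(B_2^n).\end{equation}
We are not aware of better estimates in the literature. The factor on the left of \eqref{eq:old} is still of the form $(cn)^{-pN/2}$. Our first result replaces it by $2^{-N}$. Below, $d$ is the Banach--Mazur distance.

\begin{theorem}\label{th:lower}For every symmetric convex body $K$ in $\R^n$ we have
$$\mu_p(K)\gr 2^{-N}\mu_p(B_2^n).$$
Moreover, if $p\gr 2$ then there exists $\delta=\delta(n)>0$ such that $\mu_p(K)>\mu_p(B_2^n)$ whenever $1<d(K,B_2^n)<1+\delta$.
\end{theorem}

At the other end the natural example is the cross-polytope, whose compound is $B_1^N$. The right hand side of \eqref{eq:old} exceeds $\mu_p(B_1^n)$ by a factor of at least $(c\sqrt n)^N$; this follows from \eqref{eq:mass-ball} below. We reduce the dependence on $n$ to a logarithmic one.

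\begin{theorem}\label{th:upper}For every symmetric convex body $K$ in $\R^n$ we have
$$\mu_p(K)\ls\big(Cp^{5/2}\sqrt{\log n}\big)^N\mu_p(B_1^n),$$
where $C>0$ is an absolute constant.
\end{theorem}

Together, the two theorems give the size of Mahler's constants.

\begin{corollary}\label{cor:orders}For all $1\ls p\ls n-1$,
$$\frac{\sqrt{n/2}}{N}\ls\omega_n^{p/n}\,c_1(n,p)^{1/N}\ls\frac{6p^{3/2}\sqrt n}{N}
\quad\hbox{and}\quad
\frac2N\ls|B_1^n|^{p/n}\,c_2(n,p)^{1/N}\ls\frac{Cp^{5/2}\sqrt{\log n}}{N}.$$
In particular, as $n\to\infty$ we have, uniformly in $2\ls p\ls n-1$,
\begin{equation}\label{eq:log-order}\log\frac{c_2(n,p)}{c_1(n,p)}=(1+o(1))\,\frac{p-1}{2}\,N\log n.\end{equation}
\end{corollary}

For fixed $p$, it follows that $c_1(n,p)^{1/N}$ has the exact order $n^{-(p-1)/2}$, while $c_2(n,p)^{1/N}$ lies between a constant and a constant multiple of $\sqrt{\log n}$.

Theorem \ref{th:lower} comes from a sharp affine isoperimetric inequality for the polar of the compound.

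\begin{theorem}\label{th:santalo}For every symmetric convex body $K$ in $\R^n$ and every $1\ls p\ls n-1$ we have
\begin{equation}\label{eq:santalo}|K|^P\,|(K^{(p)})^{\circ}|\ls\omega_n^P\,|((B_2^n)^{(p)})^{\circ}|.\end{equation}
Equality holds if and only if $K$ is an ellipsoid.
\end{theorem}

The case $p=1$ is the Blaschke--Santal\'{o} inequality. For $p=n-1$, the inequality \eqref{eq:santalo} can also be derived from Petty's projection inequality \cite{Petty} (see Application \ref{appl:petty}). The intermediate cases appear to be new.

We stress that the exact values of $c_1(n,p)$ and $c_2(n,p)$ are not determined here. We expect that ellipsoids are global minimizers of $\mu_p$, but we prove this only locally, and globally up to the factor $2^N$. Some loss in Theorem \ref{th:upper} is necessary, because $\mu_2(B_\infty^3)=5/6>3/4=\mu_2(B_1^3)$. We do not know whether the logarithm is needed.

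Section \ref{sec:lower} contains the proofs of Theorems \ref{th:santalo} and \ref{th:lower}. The symmetrization step extends the argument of Meyer and Pajor \cite{Meyer-Pajor} for $p=1$; related arguments for sets of matrices appear in work of Haddad \cite{Haddad}. Theorem \ref{th:upper} is proved in Section \ref{sec:upper}. There we use Barthe's reverse Brascamp--Lieb inequality to construct a position of $K$ which is nearly as good as the L\"{o}wner position and in which the mean width is small. Classical results that are used without a reference can be found in \cite{AGA} or \cite{Schneider}.

\section{Blaschke--Santal\'{o} inequality for compound bodies}\label{sec:lower}

In this section $B=B_2^n$ and $M=B^{(p)}$. Thus $M$ is the convex hull of the simple $p$-vectors of Euclidean norm $1$. We write $\|\cdot\|_A$, $h_A$ and $\rho_A$ for the Minkowski functional, the support function and the radial function of $A$, and $\sigma$ for the rotation invariant probability measure on a sphere. The map $K\mapsto K^{(p)}$ is monotone and homogeneous, so $\mu_p$ and $\nu_p$ are continuous in the Hausdorff metric.

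We begin with the effect of Steiner symmetrization. Let $e\in S^{n-1}$ and $H=e^{\perp}$, and write
$$K=\{y+se:y\in P_HK,\ a(y)\ls s\ls b(y)\},$$
where $P_H$ is the orthogonal projection onto $H$. Set $v=(a+b)/2$, $\ell=(b-a)/2$ and
$$K_t=\{y+(s+tv(y))e:y\in P_HK,\ |s|\ls\ell(y)\},\qquad -1\ls t\ls 1.$$
The functions $\ell\pm tv$ are convex combinations of the concave functions $b$ and $-a$. Hence the $K_t$ are symmetric convex bodies of volume $|K|$, and they depend continuously on $t$. Here $K_1=K$, the body $K_0$ is the Steiner symmetral of $K$, and $K_{-1}$ is the reflection of $K$ in $H$.

\begin{lemma}\label{lem:steiner}For every $t\in[-1,1]$ we have $\nu_p(K_t)\gr\nu_p(K)$.\end{lemma}

\begin{proof}Every element of $\Lambda^p\R^n$ has a unique representation $\alpha+e\wedge\beta$ with $\alpha\in\Lambda^pH$ and $\beta\in\Lambda^{p-1}H$, and this decomposition is orthogonal. Let
$$Q_t(\beta)=\{\alpha\in\Lambda^pH:\alpha+e\wedge\beta\in(K_t^{(p)})^{\circ}\}.$$
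Expanding the wedge product of $p$ points of $K_t$, we see that $\alpha\in Q_t(\beta)$ if and only if
\begin{equation}\label{eq:fibre}\Big|\langle\alpha,y_1\wedge\cdots\wedge y_p\rangle+\sum_{i=1}^p(-1)^{i-1}\big(s_i+tv(y_i)\big)\langle\beta,y_1\wedge\cdots\wedge\widehat{y_i}\wedge\cdots\wedge y_p\rangle\Big|\ls 1\end{equation}
for all $y_i\in P_HK$ and $|s_i|\ls\ell(y_i)$. For fixed $\beta$, the expression inside the absolute value is an affine function of $(\alpha,t)$. Therefore,
\begin{equation}\label{eq:inclusion}Q_t(\beta)\supseteq\frac{1+t}{2}\,Q_1(\beta)+\frac{1-t}{2}\,Q_{-1}(\beta).\end{equation}
Replacing $(\alpha,t,s_1,\ldots,s_p)$ by its negative in \eqref{eq:fibre} shows that $Q_{-1}(\beta)=-Q_1(\beta)$. So the two sets on the right of \eqref{eq:inclusion} are simultaneously empty or non-empty, and they have the same volume. The Brunn--Minkowski inequality gives $|Q_t(\beta)|\gr|Q_1(\beta)|$. It remains to integrate with respect to $\beta$.\end{proof}

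The equality case of Theorem \ref{th:santalo} and the local part of Theorem \ref{th:lower} will both follow from an estimate for one functional. For $E$ in the Grassmannian $G_{n,p}$ let
$$D_K(E)=\max\{|x_1\wedge\cdots\wedge x_p|:x_1,\ldots,x_p\in K\cap E\},$$
and define
$$R(K)=\int_{G_{n,p}}D_K(E)^{-N}\,dE,$$
where $dE$ is the invariant probability measure.

\begin{lemma}\label{lem:average}For every symmetric convex body $K$ in $\R^n$,
$$|(K^{(p)})^{\circ}|\ls R(K)\,|M^{\circ}|\qquad\hbox{and}\qquad|K^{(p)}|\gr|M|/R(K).$$\end{lemma}

\begin{proof}Let $L=K^{(p)}$. The group $O(n)$ acts orthogonally on $\Lambda^p\R^n$. Hence every symmetric convex body $A$ in this space satisfies
\begin{equation}\label{eq:polar-coordinates}|A|=\omega_N\int_{S^{N-1}}\int_{O(n)}\|U\theta\|_A^{-N}\,dU\,d\sigma(\theta).\end{equation}
Note also that if $\xi$ is a unit simple $p$-vector representing the subspace $E$, then $\pm D_K(E)\xi\in L$.

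Fix $\theta\in S^{N-1}$. Choose a unit simple $\xi$, representing some $E$, with $\langle\theta,\xi\rangle=h_M(\theta)$. Then $h_L(U\theta)\gr D_K(UE)h_M(\theta)$ for all $U\in O(n)$. Inserting this in \eqref{eq:polar-coordinates} with $A=L^{\circ}$ we get the first inequality.

Next, write $\theta=\sum_j\lambda_j\xi_j$, where the $\xi_j$ are unit simple vectors representing subspaces $E_j$, $\lambda_j>0$ and $\sum_j\lambda_j=\|\theta\|_M$. Then $\|U\theta\|_L\ls\sum_j\lambda_j/D_K(UE_j)$, and H\"{o}lder's inequality gives
$$\int_{O(n)}\|U\theta\|_L\,dU\ls\|\theta\|_M\int_{G_{n,p}}D_K(E)^{-1}dE\ls\|\theta\|_M\,R(K)^{1/N}.$$
By Jensen's inequality, $\int_{O(n)}\|U\theta\|_L^{-N}dU\gr\|\theta\|_M^{-N}/R(K)$. Now apply \eqref{eq:polar-coordinates} with $A=L$.\end{proof}

\begin{proposition}\label{prop:local}Let $2\ls p\ls n-1$. There exists $\delta=\delta(n)>0$ such that if $1<d(K,B)<1+\delta$ then
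$$\nu_p(K)<\nu_p(B)\qquad\hbox{and}\qquad\mu_p(K)>\mu_p(B).$$\end{proposition}

\begin{proof}In this proof $C_1,C_2,\ldots$ and $\kappa$ are positive constants that depend only on $n$, and $\|\cdot\|$ is the norm of $L_2(\sigma)$. By Lemma \ref{lem:average}, it suffices to find a linear image of $K$ of volume $\omega_n$ for which $R<1$.

We may assume that $B\subseteq K\subseteq(1+\delta)B$ with $\delta\ls 1$. Let $S=\int_Kx\otimes x\,dx$, and replace $K$ by the dilate of $S^{-1/2}K$ that has volume $\omega_n$. The eigenvalues of $S$ differ by a factor of at most $(1+\delta)^{n+2}$. So, after this normalization, the even function $f=\log\rho_K$ satisfies
$$0<\varepsilon:=\max|f|\ls C_1\delta.$$
Expand $f=f_0+f_2+f_4+\cdots$ into spherical harmonics. In polar coordinates, our normalization says that $\int e^{nf}d\sigma=1$ and that $\int e^{(n+2)f}q\,d\sigma=0$ for every spherical harmonic $q$ of degree $2$. Taylor's formula then gives $\|f_0\|+\|f_2\|\ls C_2\|f\|^2\ls C_2\varepsilon\|f\|$. In particular, if $\delta$ is small,
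\begin{equation}\label{eq:high}\Big|\int f\,d\sigma\Big|\ls C_2\|f\|^2\qquad\hbox{and}\qquad\sum_{l\gr 4}\|f_l\|^2\gr\frac12\|f\|^2.\end{equation}

Let $(u_1,\ldots,u_p)$ be a uniformly distributed orthonormal $p$-frame and let $E$ be its span. Define
$$X=\sum_{i=1}^pf(u_i),\qquad\overline X=\E(X\mid E),\qquad Y=X-\overline X,$$
and let $m=m(E)$ be the maximum of $Y$ over all orthonormal bases of $E$. Since $e^{f(u_i)}u_i\in K\cap E$, we have
$$\log D_K(E)\gr\overline X+m.$$
Moreover, $|\overline X+m|\ls p\varepsilon$, $|Y|\ls 2p\varepsilon$ and $0\ls m\ls 2p\varepsilon$. Taking the conditional expectation of $(m-Y)(Y+2p\varepsilon)\gr 0$ we obtain
\begin{equation}\label{eq:cusp}\E(Y^2\mid E)\ls 2p\varepsilon m.\end{equation}
Assume that $8Np\varepsilon\ls 1$ and put $z=N(\overline X+m)$. Then $|z|\ls 1$, so $e^{-z}\ls 1-z+z^2$. Also,
$$z^2\ls 2N^2\overline X^2+2N^2m^2\ls 2N^2\overline X^2+\frac N2\,m.$$
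Since $\E\overline X=p\int f\,d\sigma$ and $\E\overline X^2\ls\E X^2\ls p^2\|f\|^2$, it follows from \eqref{eq:high} and \eqref{eq:cusp} that
\begin{equation}\label{eq:R}R(K)\ls\E e^{-z}\ls 1+C_3\|f\|^2-\frac N2\,\E m\ls 1+C_3\|f\|^2-\frac{N}{4p\varepsilon}\,\E Y^2.\end{equation}

It remains to bound $\E Y^2$ from below. The expected conditional variance of $X$ can only decrease if, instead of conditioning on $E$, we condition on the plane ${\rm span}\{u_1,u_2\}$ and on $u_3,\ldots,u_p$. Let $A$ be the average of $f$ over the unit circle of this plane. Then
$$\E Y^2\gr\E\big(f(u_1)+f(u_2)-2A\big)^2=\E\big(f(u_1)+f(u_2)\big)^2-4\,\E A^2.$$
Let $G_l$ be the Gegenbauer polynomial of degree $l$ and index $(n-2)/2$, normalized by $G_l(1)=1$. If $(u,u')$ is a uniformly distributed pair of unit vectors at angle $\varphi$, the Funk--Hecke formula gives $\E f(u)f(u')=\sum_lG_l(\cos\varphi)\|f_l\|^2$. Hence
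$$\E Y^2\gr\sum_{l\ {\rm even}}\kappa_l\|f_l\|^2,\qquad\hbox{where}\quad\kappa_l=2+2G_l(0)-\frac2\pi\int_0^{2\pi}G_l(\cos\varphi)\,d\varphi.$$
Because $n\gr 3$, we have $G_l(\cos\varphi)=\sum_ja_{l,j}e^{ij\varphi}$, where $j$ runs over $-l,-l+2,\ldots,l$ and all $a_{l,j}$ are positive; see \cite[Section 4.9]{Szego}. For even $l$ this gives
$$\kappa_l=4\sum_{j\neq 0,\ 4\mid j}a_{l,j}.$$
Thus $\kappa_0=\kappa_2=0$, and $\kappa_l>0$ for $l\gr 4$. On $(-1,1)$ the polynomials $G_l$ are bounded by $1$ and tend to $0$ pointwise, so $\kappa_l\to 2$. Therefore $\kappa_l\gr\kappa>0$ for all even $l\gr 4$, and \eqref{eq:high} yields $\E Y^2\gr\kappa\|f\|^2/2$. Going back to \eqref{eq:R} we get
$$R(K)\ls 1-\Big(\frac{N\kappa}{8p\varepsilon}-C_3\Big)\|f\|^2,$$
which is less than $1$ if $\delta$ is small enough.\end{proof}

\begin{proof}[Proof of Theorem \ref{th:santalo}]The ball of volume $|K|$ is a limit of bodies obtained from $K$ by finitely many Steiner symmetrizations. So \eqref{eq:santalo} follows from Lemma \ref{lem:steiner} and the continuity of $\nu_p$. Ellipsoids give equality by linear invariance.

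For $p=1$ the equality case is known (see \cite{Meyer-Pajor}). Let $p\gr 2$ and suppose that $\nu_p(K)=\nu_p(B)$. Apply finitely many Steiner symmetrizations to $K$ so as to reach a body $K'$ with $d(K',B)<1+\delta$, where $\delta$ is as in Proposition \ref{prop:local}. Joining the corresponding families $(K_t)_{0\ls t\ls 1}$, we obtain a continuous path $(K(s))_{0\ls s\ls 1}$ with $K(0)=K'$ and $K(1)=K$. By Lemma \ref{lem:steiner} and \eqref{eq:santalo}, we have $\nu_p(K(s))=\nu_p(B)$ for all $s$. By Proposition \ref{prop:local}, the continuous function $s\mapsto d(K(s),B)$ takes no value in $(1,1+\delta)$. Since it starts below $1+\delta$, it is identically equal to $1$. Hence $K$ is an ellipsoid.\end{proof}

To pass from the polar body to the compound itself we need a reverse Santal\'{o} inequality. Kuperberg \cite{Kuperberg} proved that every symmetric convex body $A$ in $\R^k$ satisfies
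\begin{equation}\label{eq:kuperberg}|A|\,|A^{\circ}|\gr\frac{\pi^k}{k!}.\end{equation}

\begin{proof}[Proof of Theorem \ref{th:lower}]The local statement is contained in Proposition \ref{prop:local}. For the global one, \eqref{eq:kuperberg} gives $\mu_p(K)\nu_p(K)\gr\pi^N/N!$. On the other hand, the Blaschke--Santal\'{o} inequality in $\Lambda^p\R^n$ and the bound $N!\ls 2^N\Gamma(N/2+1)^2$ give
$$\mu_p(B)\nu_p(B)=|M|\,|M^{\circ}|\ls\omega_N^2\ls\frac{(2\pi)^N}{N!}.$$
Combining these with Theorem \ref{th:santalo} we get
$$\frac{\mu_p(K)}{\mu_p(B)}\gr 2^{-N}\,\frac{\nu_p(B)}{\nu_p(K)}\gr 2^{-N},$$
as required.\end{proof}

The symmetric Mahler conjecture, proved in the recent preprint \cite{OpenAI}, replaces $\pi^k$ by $4^k$ in \eqref{eq:kuperberg}. With it, the same proof gives $\mu_p(K)\gr(2/\pi)^N\mu_p(B)$.

\begin{application}[projection bodies]\label{appl:petty}\rm Let $p=n-1$ and identify $\Lambda^{n-1}\R^n$ with $\R^n$ through the Hodge star. For $u\in S^{n-1}$, the number $h_{K^{(n-1)}}(u)$ is the largest determinant of $n-1$ points of $P_{u^{\perp}}K$. As in Macbeath's theorem \cite{Macbeath}, this determinant does not increase under Steiner symmetrization, so it is at least $|P_{u^{\perp}}K|/\omega_{n-1}$. Thus
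$$K^{(n-1)}\supseteq\omega_{n-1}^{-1}\,\Pi K,$$
where $\Pi K$ is the projection body of $K$, with equality for ellipsoids. Consequently, Petty's projection inequality implies \eqref{eq:santalo} for $p=n-1$. In the same way, the lower bound for $|\Pi K|/|K|^{n-1}$ that was conjectured in \cite{Petty} implies $c_1(n,n-1)=\mu_{n-1}(B)$.
\end{application}

\section{Reverse Brascamp--Lieb inequality and the upper constant}\label{sec:upper}

Let $g$ be a standard Gaussian vector and let $w(K)=\E h_K(g)$ be the Gaussian width of $K$. Define
$$m_n=\sup_A\,\E\|g\|_A,$$
where $A$ runs over the symmetric convex bodies in $\R^n$ whose uniform probability measure has the identity as its covariance matrix. Bizeul \cite{Bizeul} has proved that
\begin{equation}\label{eq:bizeul}m_n\ls C\sqrt{\log n}.\end{equation}
We use this only at the last step. The bound $m_n\ls C\log n$ (see \cite[Theorem 2.1]{BP}) would give Theorem \ref{th:upper} with $\log n$ in place of $\sqrt{\log n}$.

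Our main task is to prove the next result.

\begin{theorem}\label{th:position}Let $0<\tau\ls 1$. Every symmetric convex body in $\R^n$ has a linear image $K'$ such that
$$K'\subseteq B_2^n,\qquad|K'|\gr(1+\tau)^{-n}|B_1^n|\qquad\hbox{and}\qquad w(K')\ls 5m_n/\tau.$$\end{theorem}

The L\"{o}wner position has the first two properties, even with $\tau=0$, by Barthe's theorem \cite{Barthe}. The position in which $K^{\circ}$ is isotropic controls the width, and it is used for this purpose in \cite{GMP}. We need both at once, with $\tau$ small, because a loss in the volume radius of $K$ is raised to the power $p$ in $\mu_p(K)^{1/N}$.

We will use the rank one case of the reverse Brascamp--Lieb inequality \cite{Barthe}.

\begin{theorem}[Barthe]\label{th:barthe}Let $v_1,\ldots,v_r$ be unit vectors in $\R^d$ and let $b_1,\ldots,b_r>0$ satisfy $\sum_ib_i\,v_i\otimes v_i=I_d$. Let $f_1,\ldots,f_r:\R\to[0,\infty)$ be integrable, and let $h:\R^d\to[0,\infty)$ be a measurable function such that $h(\sum_ib_it_iv_i)\gr\prod_if_i(t_i)^{b_i}$ for all $t_1,\ldots,t_r\in\R$. Then
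$$\int_{\R^d}h\gr\prod_{i=1}^r\Big(\int_{\R}f_i\Big)^{b_i}.$$\end{theorem}

We also need the inequality of Rogers and Shephard \cite{RS}: if $A$ is a symmetric convex body in $\R^n$ and $F$ is a $k$-dimensional subspace, then
\begin{equation}\label{eq:RS}|A\cap F|\,|P_{F^{\perp}}A|\ls\binom nk|A|.\end{equation}
In dimension $0$, the volume of $\{0\}$ is taken to be $1$.

The following lemma strengthens Barthe's bound $|K|\gr|B_1^n|$. It shows that the directions in which $K^{\circ}$ has small variance force $K$ to have additional volume.

\begin{lemma}\label{lem:gain}Assume that $B_2^n$ is the ellipsoid of minimal volume containing the symmetric convex body $K$. Let $0<s_1\ls\cdots\ls s_n$ be the square roots of the eigenvalues of the covariance matrix of the uniform probability measure on $K^{\circ}$. Then, for every $0\ls k\ls n$,
$$|K|\gr|B_1^n|\,\binom nk^{-1}\prod_{j=1}^k\frac{1}{5s_j}.$$\end{lemma}

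\begin{proof}Let $F$ be spanned by orthonormal eigenvectors corresponding to $s_1,\ldots,s_k$. Put $G=F^{\perp}$ and $d=n-k$.

We first claim that
\begin{equation}\label{eq:projection}|P_GK|\gr e^{-k/2}\,\frac{2^d}{d!}.\end{equation}
We may assume that $d\gr 1$. By John's theorem there exist $u_i\in K\cap S^{n-1}$ and $a_i>0$ with $\sum_ia_i\,u_i\otimes u_i=I_n$; in particular, $\sum_ia_i=n$. For the indices with $r_i:=|P_Gu_i|>0$, set $v_i=P_Gu_i/r_i$ and $b_i=a_ir_i^2$. Then $\sum_ib_i\,v_i\otimes v_i=I_G$ and $\sum_ib_i=d$. Since $\pm r_iv_i\in P_GK$, we have
$$\Big\|\sum_ib_it_iv_i\Big\|_{P_GK}\ls\sum_ib_i|t_i|/r_i.$$
So Theorem \ref{th:barthe} applies to $h(x)=e^{-\|x\|_{P_GK}}$ and $f_i(t)=e^{-|t|/r_i}$, and it gives
$$d!\,|P_GK|=\int_Gh\gr 2^d\prod_ir_i^{b_i}.$$
By the arithmetic-geometric mean inequality,
$$\prod_ir_i^{-2b_i}\ls\Big(\frac1d\sum_ib_ir_i^{-2}\Big)^d\ls\Big(\frac nd\Big)^d\ls e^k.$$
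This proves \eqref{eq:projection}, and with it the case $k=0$ of the lemma.

Now let $k\gr 1$. The marginal on $F$ of the uniform measure on $K^{\circ}$ has density $\phi(y)=|K^{\circ}\cap(y+G)|/|K^{\circ}|$. This density is even and log-concave, so its maximum is $\phi(0)$. Its covariance matrix has eigenvalues $s_1^2,\ldots,s_k^2$. Gaussian densities maximize the entropy for given covariance, and hence
$$-\log\phi(0)\ls-\int_F\phi\log\phi\ls\frac12\sum_{j=1}^k\log(2\pi es_j^2).$$
Applying \eqref{eq:RS} to $K^{\circ}$ and $G$ we get
$$|P_FK^{\circ}|\ls\binom nk\frac{1}{\phi(0)}\ls\binom nk(2\pi e)^{k/2}\prod_{j=1}^ks_j.$$
The polar of $P_FK^{\circ}$ in $F$ is $K\cap F$. Therefore \eqref{eq:kuperberg} yields
\begin{equation}\label{eq:section}|K\cap F|\gr\binom nk^{-1}\frac{\pi^k}{k!\,(2\pi e)^{k/2}}\prod_{j=1}^k\frac{1}{s_j}.\end{equation}
Finally, we apply \eqref{eq:RS} to $K$ and $F$, and use \eqref{eq:projection} and \eqref{eq:section}. Since $1/(k!\,d!)=\binom nk/n!$, we obtain
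$$|K|\gr\frac{2^n}{n!}\binom nk^{-1}\Big(\frac{\pi}{2e\sqrt{2\pi}}\Big)^k\prod_{j=1}^k\frac1{s_j}.$$
The lemma follows, because $|B_1^n|=2^n/n!$ and $\pi/(2e\sqrt{2\pi})>1/5$.\end{proof}

\begin{proof}[Proof of Theorem \ref{th:position}]We may assume that $K$ is as in Lemma \ref{lem:gain}. Let $\Sigma$ be the covariance matrix of $K^{\circ}$. In an orthonormal basis of eigenvectors of $\Sigma$, define
$$T={\rm diag}\big(\min\{1,5s_j/\tau\}\big)_{j\ls n}\qquad\hbox{and}\qquad K'=TK.$$
Since $T$ is a contraction, $K'\subseteq B_2^n$. Let $k$ be the number of indices $j$ with $5s_j<\tau$. Then Lemma \ref{lem:gain} shows that
$$|K'|=|K|\prod_{j=1}^k\frac{5s_j}{\tau}\gr\frac{|B_1^n|}{\binom nk\tau^k}\gr\frac{|B_1^n|}{(1+\tau)^n}.$$
Next, $T^2\ls(5/\tau)^2\Sigma$, and the expected norm of a centered Gaussian vector is monotone in its covariance. It follows that
$$w(K')=\E\|Tg\|_{K^{\circ}}\ls\frac5\tau\,\E\|\Sigma^{1/2}g\|_{K^{\circ}}=\frac5\tau\,\E\|g\|_{\Sigma^{-1/2}K^{\circ}}\ls\frac{5m_n}{\tau},$$
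because $\Sigma^{-1/2}K^{\circ}$ has identity covariance.\end{proof}

The passage to the compound uses a standard Gaussian comparison, of the type introduced by Chevet \cite{Chevet}.

\begin{lemma}\label{lem:chevet}If $K\subseteq B_2^n$ is a symmetric convex body, then $|K^{(p)}|^{1/N}\ls 6p^{3/2}w(K)/N$.\end{lemma}

\begin{proof}Let $\Gamma$ be a standard Gaussian vector in $\Lambda^p\R^n$, and let $g_1,\ldots,g_p$ be independent standard Gaussian vectors in $\R^n$. For $x_i,y_i\in K$, replacing one factor at a time and using Hadamard's inequality we get
$$|x_1\wedge\cdots\wedge x_p-y_1\wedge\cdots\wedge y_p|^2\ls\Big(\sum_{i=1}^p|x_i-y_i|\Big)^2\ls p\sum_{i=1}^p|x_i-y_i|^2.$$
By the Sudakov--Fernique inequality,
$$w(K^{(p)})=\E\max_{x_i\in K}\langle\Gamma,x_1\wedge\cdots\wedge x_p\rangle\ls\sqrt p\;\E\max_{x_i\in K}\sum_{i=1}^p\langle g_i,x_i\rangle=p^{3/2}w(K).$$
Urysohn's inequality states that $|K^{(p)}|^{1/N}\ls\omega_N^{1/N}w(K^{(p)})/\E|\Gamma|$. To finish, note that $\omega_N^{1/N}\ls\sqrt{2\pi e/N}$, $\E|\Gamma|\gr\sqrt{2N/\pi}$ and $\pi\sqrt e<6$.\end{proof}

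\begin{proof}[Proof of Theorem \ref{th:upper}]Let $K'$ be the linear image of $K$ given by Theorem \ref{th:position} with $\tau=1/p$. Then $|K'|^{p/n}\gr e^{-1}|B_1^n|^{p/n}$, and Lemma \ref{lem:chevet} gives
\begin{equation}\label{eq:upper-explicit}\mu_p(K)^{1/N}=\frac{|(K')^{(p)}|^{1/N}}{|K'|^{p/n}}\ls\frac{30e\,p^{5/2}m_n}{N\,|B_1^n|^{p/n}}.\end{equation}
By multilinearity, $(B_1^n)^{(p)}=B_1^N$. Therefore
\begin{equation}\label{eq:cross}\mu_p(B_1^n)^{1/N}=\frac{2}{(N!)^{1/N}|B_1^n|^{p/n}}\gr\frac{2}{N\,|B_1^n|^{p/n}}.\end{equation}
It follows that $\mu_p(K)\ls(41p^{5/2}m_n)^N\mu_p(B_1^n)$, and \eqref{eq:bizeul} completes the proof.\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:orders}]The bounds for $c_2(n,p)$ follow from \eqref{eq:upper-explicit}, \eqref{eq:cross} and \eqref{eq:bizeul}. In view of Theorem \ref{th:lower}, the bounds for $c_1(n,p)$ will follow if we show that $M=(B_2^n)^{(p)}$ satisfies
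\begin{equation}\label{eq:mass-ball}\frac{\sqrt{2n}}{N}\ls|M|^{1/N}\ls\frac{6p^{3/2}\sqrt n}{N}.\end{equation}
The upper bound is Lemma \ref{lem:chevet}, since $w(B_2^n)\ls\sqrt n$.

For the lower bound, let $\theta\in M^{\circ}$ have coordinates $\theta_I$, where $I$ runs over the $p$-element subsets of $\{1,\ldots,n\}$. If $J$ has $p-1$ elements, then every $p$-vector supported on the sets $I\supset J$ is simple, so $\sum_{I\supset J}\theta_I^2\ls 1$. Summing over $J$ we get $|\theta|^2\ls N/(n-p+1)$. Similarly, if $J$ has $p+1$ elements, then every $p$-vector supported on the sets $I\subset J$ is simple, and summing over $J$ gives $|\theta|^2\ls N/(p+1)$. Hence $|\theta|^2\ls 2N/n$, which means that $M\supseteq\sqrt{n/(2N)}\,B_2^N$. Since $\omega_N^{1/N}\gr 2/\sqrt N$, this proves \eqref{eq:mass-ball}.

Finally, $(\omega_n/|B_1^n|)^{1/n}$ is of the order of $\sqrt n$. Dividing the two estimates of the corollary we obtain
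$$\frac1N\log\frac{c_2(n,p)}{c_1(n,p)}=\frac{p-1}{2}\log n+O(p+\log\log n),$$
and \eqref{eq:log-order} follows.\end{proof}

\bigskip

\footnotesize
\bigskip

\noindent {\bf Keywords:} Compound convex bodies, comass norm, Blaschke--Santal\'{o} inequality, reverse Brascamp--Lieb inequality, L\"{o}wner position.

\smallskip

\noindent {\bf 2020 MSC:} Primary 52A40; Secondary 52A23, 11H06, 46B06.

\end{document}
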